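# Infinitely many exceptional points in the spectrum of the hydrogen atom in crossed fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exceptional points of the hydrogen atom in static external fields have so far been located by diagonalizing finite matrices. We prove that the full Hamiltonian with perpendicular electric and magnetic fields has infinitely many of them. For every sufficiently large $n$, two lie next to the first crossings of the Stark manifolds $n$ and $n+1$, at the field strengths $f=[1-1/n+O(n^{-2})]/(3n^5)$ and $\gamma=\exp[-2n^2/3+O(n\log n)]$. The magnetic field couples the crossing states only in third order. This coupling is reduced to a single matrix element, which is shown not to vanish. An effective two-dimensional matrix with controlled errors then yields the Jordan block and the permutation of the resonances.

## I. Introduction

At an exceptional point of a parameter-dependent open quantum system, two resonances and their eigenvectors coalesce [1,2]. Such a point generically requires two real parameters. For an atom these can be the strengths of a static electric and a static magnetic field.

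Cartarius, Main, and Wunner found exceptional points of hydrogen in crossed fields [3]. In Ref. [4] they listed 17 examples, described them by fitted matrix models, and related them to avoided crossings. Feldmaier et al. [5] developed a faster search, checked by a winding number, and applied it to parallel fields. Dynamical signatures were studied in Ref. [6]. All of this evidence comes from truncated matrices. It concerns finitely many points, and Ref. [5] notes that the growing basis size limits searches at weak fields.

The closest rigorous work known to us is that of Grecchi, Martinez, and Sacchetti [7] on semiclassical double wells in a Stark field. There the transition from crossing to anticrossing occurs when the tunneling between the wells balances the decay. We use the same balance. Hydrogen, however, has a single well and no adjustable barrier, and the nature of the coupling has to be determined first. We know of no previous existence proof for an atom in static fields.

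The purpose of this paper is to give such a proof for the Hamiltonian of Ref. [4], for an infinite sequence of exceptional points with explicit asymptotic positions. Several tools are taken from the literature: the distortion method [8] in the form of an exterior translation, used for two-dimensional crossed fields by Kameoka and Yoshida [9]; the reduction to an interaction matrix [10]; Runge–Lenz identities [11]; and moment recursions [12]. Stark widths for fixed quantum numbers are known rigorously [13], but we need and derive estimates for growing $n$.

The paper is organized as follows. Section II recalls the two-level mechanism, and Sec. III defines the resonances. Section IV states the theorem and analyzes the crossing Stark levels. Their coupling is calculated in Sec. V, and Sec. VI completes the proof. Avoided crossings are discussed in Sec. VII, and Sec. VIII concludes.

## II. Exceptional points

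We call a parameter value an exceptional point if two resonances coincide there and form a Jordan block. For a $2\times2$ matrix this means that the discriminant

$$\mathcal D=(M_{11}-M_{22})^2+4M_{12}M_{21}$$

vanishes while $M$ is not a multiple of the identity. The eigenvalues are permuted along a loop on which $\mathcal D$ has an odd winding number.

The relevant example is

$$M^{(0)}=\begin{pmatrix}\varepsilon_1-\mathrm i\Gamma_1/2&g\\ g&\varepsilon_2-\mathrm i\Gamma_2/2\end{pmatrix}\tag{1}$$

with real $\varepsilon_j$, $\Gamma_j$, and $g$. With $d=\varepsilon_1-\varepsilon_2$ and $\Delta=(\Gamma_2-\Gamma_1)/2>0$, its discriminant is $F_+F_-$, where

$$F_\pm=d+\mathrm i(\Delta\pm2|g|).\tag{2}$$

An exceptional point occurs at $d=0$, $2|g|=\Delta$. We therefore need an isolated level crossing, unequal widths, and a nonzero coupling. All errors must be smaller than the difference of the widths.

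## III. Hamiltonian and resonances

In atomic units the Hamiltonian is

$$H=H_0+\frac\gamma2L+\frac{\gamma^2}4D,\qquad H_0=\frac{\mathbf p^2}2-\frac1r+fx,\tag{3}$$

with $L=L_z$ and $D=(x^2+y^2)/2$. It is essentially self-adjoint on $C_c^\infty$ [14]. We work throughout in the subspace of even $z$-parity.

Let $n$ be large, $|3n^5f-1|\le2/n$, and $0\le\gamma\le e^{-0.6n^2}$. The constants $C,c>0$ do not depend on $n$. We write

$$X\lesssim Y\quad\text{if}\quad|X|\le e^{Cn\log n}\,Y,\qquad\text{and set}\quad\tau=e^{-0.8n^2}.$$

Three smooth radial functions with values in $[0,1]$ are used, each a fixed function of $r/n^3$:

- $\chi$ falls from 1 to 0 between $n^3$ and $1.1n^3$.
- $\chi_g$ falls from 1 to 0 between $1.1n^3$ and $1.2n^3$.
- $\vartheta$ rises from 0 to 1 between $1.2n^3$ and $1.3n^3$.

We choose the vector potential $\gamma[(-y,0,0)+\nabla(\chi_gxy/2)]$, which gives Eq. (3) for $r\le1.1n^3$. For real $\theta$, the substitution $x\to x+\theta\vartheta$, combined with the square root of its Jacobian, is unitary. We continue the transformed Hamiltonian to $\theta=-\mathrm i$ and call the result

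$$P=P_0+\gamma P_1+\gamma^2P_2 .$$

It differs from the Hamiltonian in this gauge by three terms:

- the potential $-\mathrm if\vartheta$;
- a change $O(\vartheta r^{-2})$ of the Coulomb potential;
- a differential operator supported in $1.2n^3\le r\le1.3n^3$, whose coefficients of order $k=2,1,0$ are $O(n^{-3(3-k)})$.

By local ellipticity these terms have a small relative bound. The family is therefore analytic in $\theta$, with constant domain and core $C_c^\infty$. The operator $P$ is symmetric with respect to the bilinear form

$$(\phi,\phi')=\int\phi(x,-y,z)\,\phi'(x,y,z)\,d^3r .\tag{4}$$

In particular, its adjoint is antiunitarily equivalent to $P$.

For $\operatorname{Im}\omega>-f/2$ one has

$$-\operatorname{Im}\langle\phi,(P-\omega)\phi\rangle\ge\tfrac f4\|\phi\|^2-C\|\phi\|^2_{H^1(r\le1.3n^3)} .$$

The last norm is compact relative to $P$, so $P-\omega$ is Fredholm. It is invertible for large $\operatorname{Im}\omega$, and hence its inverse is meromorphic in this half-plane. By analyticity in $\theta$, the inverse cut off to $r\le n^3$ is the continuation of the cut-off resolvent of $H$ from the upper half-plane. The eigenvalues of $P$ are the resonances, as in Refs. [8,9].

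## IV. Exceptional points at the first crossings of two Stark manifolds

### A. Main result

We label Stark states by parabolic quantum numbers $(n_1,n_2,|m|)$ with respect to the $x$-axis. For $s=0$ or $s=1$ consider

$$\text{state 1: }(n-1-s,\,0,\,s),\qquad\text{state 2: }(0,\,n-1+s,\,1-s).$$

State 1 lies at the upper edge of the manifold $n$, and state 2 at the lower edge of the manifold $n+1$. They cross near the Inglis–Teller field $1/(3n^5)$ [15].

**Theorem.** Let $s\in\{0,1\}$ and let $n$ be sufficiently large. There are real numbers $f_*$ and $E_*$ with

$$f_*=\frac{1-1/n+O(n^{-2})}{3n^5},\qquad\frac1{\sqrt{-2E_*}}=n+\frac12-\frac{13+9s}{18n}+O(n^{-2}),\tag{5}$$

such that the following holds on the rectangle

$$\mathcal R=\{0\le\gamma\le e^{-0.6n^2},\ |f-f_*|\le e^{-n^2}\}.$$

1. The disk $|E-E_*|<n^{-7}$ contains exactly two resonances of even $z$-parity, counted with multiplicity. They are distinct on the boundary of $\mathcal R$, and one circuit of the boundary permutes them.
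2. They coincide at one or more interior points of $\mathcal R$. Each such point is an exceptional point, at which the continued resolvent has a pole of second order.
3. At each such point,

$$\gamma^3=\frac{\Gamma_2-\Gamma_1}{4|w|}\,[1+o(1)],\qquad\operatorname{Im}E=-\frac{\Gamma_2}4\,[1+o(1)].\tag{6}$$

Here $\Gamma_j$ are the widths of the two states at $\gamma=0$ and the same $f$, and $w=-(45f^2)^{-1}\langle L_z/r\rangle$ is the matrix element between them defined in Eq. (17). In particular,

$$\log\gamma=-\tfrac23n^2+O(n\log n).$$

The disks belonging to different $(n,s)$ are disjoint. The crossed-fields hydrogen atom thus has infinitely many exceptional points, and they accumulate at zero field.

### B. Positions of the levels

Let $\xi=r+x$, $\eta=r-x$, and $\eta_c=2.8n^3$. We define a self-adjoint reference operator $H_{\rm ref}$ by replacing $fx$ in $H_0$ with

$$f\,\frac{\xi^2-\eta\min(\eta,\eta_c)}{2(\xi+\eta)} .$$

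This potential equals $fx$ for $r\le1.4n^3$ and is at least $-0.47n^{-2}$. The spectrum near $-1/(2n^2)$ is therefore discrete.

**Lemma 1.** The eigenvalues $E_1,E_2$ of $H_{\rm ref}$ belonging to the two states coincide at a field $f_*$ and an energy $E_*$ that obey Eq. (5). For $|f-f_*|\le e^{-n^2}$ one has $d(E_1-E_2)/df=[3+o(1)]n^2$, and the rest of the spectrum is at least $n^{-4}/3$ away from $E_*$.

*Proof.* Write $E=-1/(2\nu^2)$ with $n\le\nu\le n+1$, and put $\kappa=1/\nu$, $\lambda=f\nu^3/4$, and $t_c=\kappa\eta_c$. Then $r(H_{\rm ref}-E)=\kappa(T_++T_-)-1$, where

$$T_\pm=-\partial_t\,t\,\partial_t+\frac{m^2}{4t}+\frac t4\pm\lambda t^2$$

acts on $t=\kappa\xi$ and $t=\kappa\eta$, respectively. In $T_-$ the factor $t^2$ stands for $t\min(t,t_c)$.

The quantization condition for the eigenvalues $\zeta_\pm$ of $T_\pm$ is $\zeta_++\zeta_-=\nu$. Since $\kappa\zeta_\pm$ decreases strictly with $E$, each set of quantum numbers gives at most one solution.

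At $\lambda=0$ the eigenvalues are $h_\pm=n_{1,2}+(|m|+1)/2$. Because $\lambda t_c<0.234$, we have $\zeta_\pm\ge h_\pm/4$. Only $h_\pm=O(n)$ and $m=O(n)$ can therefore occur. The normalized eigenfunctions $u_\pm$ decay exponentially beyond $t=Cn$. Their moments satisfy $a_l=\langle t^l\rangle=O(n^l)$, and the modification beyond $t_c$ has an exponentially small effect.

With $\mathsf d=t\partial_t$ and $q=m^2/4-\zeta t+t^2/4+\lambda t^3$, the density obeys $\mathsf d^3u^2=4q\,\mathsf du^2+2(\mathsf dq)u^2$. Integration against $t^{l-1}$ gives

$$(l+1)a_{l+1}=2\zeta(2l+1)a_l+l(l^2-m^2)a_{l-1}-2\lambda(2l+3)a_{l+2}.$$

The cases $l=0,1,2$ yield $a_1=2\zeta+O(1)$ and

$$a_2=6\zeta^2+\tfrac12(1-m^2)-\lambda\zeta(208\zeta^2+44-24m^2)+O(n^4\lambda^2).$$

For $T_-$ the sign of $\lambda$ is reversed. We integrate $d\zeta/d\lambda=a_2$ and add the two channels. With $N=h_++h_-$ and $k=h_+-h_-$, the result is

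$$\nu=N+6\lambda Nk-\lambda^2\left[68(h_+^3+h_-^3)+N(19-9m^2)\right]+O(n^{-2}).\tag{7}$$

Here $\lambda=[1+O(1/n)]/(12n^2)$ and $|k|<N$.

Consider solutions with $\nu=n+\frac12+O(1/n)$. Equation (7) first gives $N=n+O(1)$, and then $|6\lambda Nk|\le\frac12+O(1/n)$. Hence either $N=n$ and $k=n-O(1)$, or $N=n+1$ and $k=-n+O(1)$. In both cases

$$\nu=N+6\lambda Nk-68\lambda^2n^3+O(n^{-2}).\tag{8}$$

At fixed $f$ the same $\lambda$ can be used for all these levels within the stated error.

States 1 and 2 have $(N,k)=(n,n-1-s)$ and $(n+1,1-n-s)$. By Eq. (8) and continuity, they cross at $\lambda=[1+1/(2n)+O(n^{-2})]/(12n^2)$. This gives Eq. (5).

A unit change of $k$ shifts $\nu$ by $1/(2n)+O(n^{-2})$, and hence $E$ by $[\frac12+o(1)]n^{-4}$. Each of the two pairs $(N,k)$ contains exactly one state of even $z$-parity. Finally, the Hellmann–Feynman theorem gives

$$\frac{dE_j}{df}\simeq\frac\nu2\,\frac{a_2^+-a_2^-}{a_1^++a_1^-}=\pm\left[\tfrac32+o(1)\right]n^2,$$

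with the upper sign for $j=1$. ∎

From now on $(\gamma,f)\in\mathcal R$, so that $E_1-E_2\lesssim e^{-n^2}$. Let $\psi_1,\psi_2$ be the normalized eigenfunctions. The one with $m=0$ is chosen real and is even in $y$. The one with $|m|=1$ is chosen purely imaginary and is odd in $y$. Then $(\psi_j,\cdot)=\langle\psi_j,\cdot\rangle$.

### C. Widths of the levels

Put $t_0=20n$ and

$$S(t)=\int_0^t\left(\tfrac14-\lambda t'\right)_+^{1/2}dt'=\frac{1-(1-4\lambda t)_+^{3/2}}{12\lambda}.$$

The function $Y=\sqrt t\,u_-$ satisfies $Y''=QY$ for $t\le t_c$, where

$$Q=\frac14-\lambda t-\frac{\zeta_-}t+\frac{m^2-1}{4t^2}.$$

The same holds for $u_+$, for all $t$, with $\zeta_+$ and the opposite sign of $\lambda$.

We first collect bounds on these functions. In the variable $\sqrt t$ the equations have coefficients $O(n)$ on $c/n\le t\le t_0$, an interval of length $O(\sqrt n)$. The transfer matrices on this interval and their inverses are thus bounded by $e^{Cn}$.

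For $t\ge t_0$ the reference problem has $Q\ge c$ and $Q'=O(1/n)$. The Riccati equation for the decaying solution gives $Y'/Y=-\sqrt Q+O(1/n)$. Consequently $|Y(t_0)|$ and the values of $t^{-|m|/2}|u_\pm|$ at $t=0$ lie between $e^{-Cn}$ and $e^{Cn}$. Moreover,

$$\psi_j\lesssim e^{-\kappa\xi/2-S(\kappa\eta)}\qquad(\eta\le\eta_c),\tag{9}$$

and the exponential decay continues beyond $\eta_c$. Derivatives obey the same bound away from the nucleus.

Since $S'\le1/2$, the exponent in Eq. (9) is at most $-S(2\kappa r)$. At $r=n^3$ we have $S(2\kappa r)=(1-3^{-3/2})n^2+O(n)>0.8n^2$. All tails in $r\ge n^3$ are therefore $\lesssim\tau$.

**Lemma 2.** There are functions $\Phi_j$ in the domain of $P$, with the same $y$-parity as $\psi_j$, and numbers $\Sigma_j\lesssim\tau^2$, continuous in $f$, with the following properties.

(a) $\|(P_0-E_j)\Phi_j\|\lesssim\tau^2$ and $(\Phi_j,(P_0-E_j)\Phi_j)-\Sigma_j\lesssim\tau^4$.

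(b) Let $\Theta_j=\Phi_j-\chi\psi_j$, and let $X$ be $1$, $P_1$, or $P_2$. Then $\|X\Theta_j\|\lesssim\tau$. The integral over $r\le1.1n^3$ of $|X\Theta_j|$ times the modulus of $\psi_i$, or of a first or second derivative of $\psi_i$, is $\lesssim\tau^2$.

(c) The numbers $\Gamma_j=-2\operatorname{Im}\Sigma_j$ satisfy

$$\Gamma_1=e^{-2n^2+O(n)},\qquad\Gamma_2=e^{-2n^2+2n\log n+O(n)}.\tag{10}$$

*Proof.* We keep the real parameters $E_j$ and $\zeta_\pm$, and now use the unmodified $Q$ for all $t$. Let $t_2=1/(4\lambda)+O(n)$ be its outer zero.

We apply the Liouville–Green theorem (Ref. [16], Chap. 6, Theorem 11.1). Suppose $\operatorname{Re}\int\sqrt Q\,dt$ is nondecreasing along a path from $t$ to infinity. Then the recessive solution is

$$Y_+(t)=Q^{-1/4}\exp\Big(-\int_{t_2}^t\sqrt Q\,dt'\Big)(1+\epsilon),\tag{11}$$

with $|\epsilon|\le e^{\mathcal V}-1$ and a corresponding formula for $Y_+'$. Here $\mathcal V=\int|Q^{-1/4}(Q^{-1/4})''|\,|dt|$ is taken along the path.

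In the region $\operatorname{Re}t\ge t_0$, $\operatorname{Im}t\ge0$, one has $-\pi\le\arg Q\le1/2$. Rays of direction $e^{\mathrm i\pi/3}$ are therefore admissible paths. For $|t-t_2|\ge n$ they give $\mathcal V=O(n^{-1/2})$, and $\mathcal V\to0$ as $t\to\infty$. Within $|t-t_2|\le n$ we have $Q=O(1/n)$, so solutions grow there by at most $e^{C\sqrt n}$.

On the real axis $Y_+$ is outgoing. Its conserved flux, evaluated at infinity, is $\operatorname{Im}(\overline{Y_+}Y_+')=1$.

Set

$$\tilde Y=\frac{Y(t_0)}{Y_+(t_0)}\,Y_+,\qquad\mu=\tilde Y'(t_0)-Y'(t_0).$$

The Wronskian $Y\tilde Y'-Y'\tilde Y$ equals $Y(t_0)\mu$ on $[t_0,t_c]$. We evaluate it at $t_c$, where $S(t_c)>0.98n^2$, and obtain

$$\mu\lesssim e^{-1.9n^2},\qquad\tilde Y-Y\lesssim e^{-1.9n^2+S(t)}\quad(t_0\le t\le t_c).\tag{12}$$

The flux normalization gives

$$\operatorname{Im}[Y(t_0)\mu]=\frac{Y(t_0)^2}{|Y_+(t_0)|^2}.\tag{13}$$

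Let $\beta(t)$ rise smoothly from 0 to 1 on $[t_0,t_0+1]$. We obtain $\Phi_j$ from $\psi_j$ by replacing $Y$ with $(1-\beta)Y+\beta\tilde Y$. We then evaluate $u_+$, $Y$, and $\tilde Y$ at the translated point $x-\mathrm i\vartheta$ and include the Jacobian factor. The argument of $\beta$ stays real.

The translation changes $\xi$ and $\eta$ by $O(1)$. It gives $\operatorname{Im}\eta\ge0$ everywhere, and $\operatorname{Im}\eta\ge\vartheta$ for $x\le0$. By Eq. (11), $\Phi_j$ obeys the bound (9) for all $\eta$.

In addition, for $x\le0$ and $r\ge10n^3$ the function $\tilde Y$ contains a factor $\exp(-cn^{-2}\sqrt{\kappa r})$. For $x\ge0$ the function $u_+$ supplies $e^{-\kappa r/2}$. All polynomially weighted norms of $\Phi_j$ and its derivatives over $r\ge n^3$ are thus $\lesssim\tau$. Together with Eqs. (9) and (12), this proves (b).

The residual $(P_0-E_j)\Phi_j$ is supported where $\beta'\ne0$ and is $\lesssim|\mu|e^{-\kappa\xi/2}$. For $\hat Y=Y+\beta(\tilde Y-Y)$, integration by parts gives

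$$\int\hat Y(-\hat Y''+Q\hat Y)\,dt=-Y(t_0)\mu+O(|\mu|^2).$$

The distorted region contributes $\lesssim|\mu|\tau^2$ to $(\Phi_j,(P_0-E_j)\Phi_j)$. With the volume element $(\xi+\eta)\,d\xi\,d\eta\,d\varphi/4$, we obtain (a) for

$$\Sigma_j=-\frac{2\kappa^2Y(t_0)\mu}{a_1^++a_1^-}.$$

By Eqs. (11) and (13), $\log\Gamma_j=-2\int_{t_0}^{t_2}\sqrt Q\,dt+O(n)$. On $[t_0,t_2/2]$ we expand $\sqrt Q$ to first order in $\zeta_-/t$. On $[t_2/2,t_2]$ that term changes the integral by $O(n)$. Thus

$$\int_{t_0}^{t_2}\sqrt Q\,dt=\frac1{12\lambda}-\zeta_-\log\frac{t_2}{t_0}+O(n)=n^2-\zeta_-\log n+O(n).$$

Since $\zeta_-=O(1)$ for state 1 and $\zeta_-=n+O(1)$ for state 2, (c) follows. ∎

## V. Coupling of the crossing levels

### A. Reduction to one matrix element

Let $\mathbf A=\frac12(\mathbf p\times\mathbf L-\mathbf L\times\mathbf p)-\mathbf r/r$ be the Runge–Lenz vector. Polynomials of first order in $\mathbf p$ are understood to be Weyl ordered. For a function $X(\mathbf r)$ one then has exactly

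$$\mathrm i[A_k,X]=2r_k\,\mathbf p\cdot\nabla X-(\mathbf r\cdot\mathbf p)\,\partial_kX-p_k\,\mathbf r\cdot\nabla X.\tag{14}$$

The vector $\mathbf A$ commutes with $H_0-fx$. Equation (14) therefore shows that the paramagnetic term is a commutator,

$$L=\mathrm i[H_0,G],\qquad G=\frac2{3f}\Big(A_y+\frac f2xy\Big).\tag{15}$$

Hence $(H_0-E_j)G\psi_j=-\mathrm iL\psi_j$ for $r<1.4n^3$.

The nucleus causes no boundary terms in what follows. Near it, $\psi_j$ is a power series in $x,y,z,r$. The operator $G$ lowers the degree of homogeneity by at most one and maps constants to bounded functions. So $G\psi_j$ has an expansion in homogeneous terms of degree at least zero. The term of degree zero is constant, because $(H_0-E_j)G\psi_j$ is bounded. Hence $G\psi_j$ is locally in $H^2$ and $G^2\psi_j$ is bounded, with gradient $O(1/r)$. The surface integrals over small spheres tend to zero.

Denote by $\psi_e$ the state with $m=0$ and by $\psi_o$ the state with $|m|=1$. We write $X\cong X'$ if the integral of $\overline{\psi_o}(X-X')\psi_e$ over $r\le n^3$ is $\lesssim e^{-n^2}$. Commutators with $H_0$ are $\cong0$ for all operators used below, because $E_1-E_2\lesssim e^{-n^2}$ and the tails are $\lesssim\tau$.

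**Lemma 3.** One has

$$GLG+\mathrm i[G,D]\cong-\frac8{45f^2}\,\frac Lr .\tag{16}$$

*Proof.* We first reduce all relevant first-order operators to $\Lambda=xyp_x$.

Equation (15) and $\mathrm i[H_0,L]=fy$ give $L\cong0$ and $y\cong0$. Since $L_x\psi_e=0$, the Weyl-ordered product $zL_x=yzp_z-z^2p_y$ acts on $\psi_e$ as $-\mathrm iy/2$, so it is $\cong0$ as well. The commutators of $H_0$ with $yz^2$, $y^3$, and $x^2y$ then give

$$yzp_z\cong0,\qquad y^2p_y\cong0,\qquad x^2p_y\cong-2\Lambda,\qquad xL\cong-3\Lambda .$$

From Eq. (14),

$$\begin{aligned}\mathrm i[A_y,D]&=xyp_x-x^2p_y-yzp_z\cong3\Lambda,\\ \mathrm i[A_y,\tfrac12(x^2-y^2)]&=3xyp_x-x^2p_y+yzp_z\cong5\Lambda,\\ \mathrm i[A_x,\tfrac12xy]&=x^2p_y-\tfrac12y\,\mathbf r\cdot\mathbf p\cong-\tfrac52\Lambda .\end{aligned}$$

The Coulomb algebra gives $\mathrm i[A_y,A_x]=-2(H_0-fx)L\cong-6f\Lambda$.

Write $\operatorname{ad}=\mathrm i[G,\cdot\,]$. Then $\operatorname{ad}D\cong2\Lambda/f$ and

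$$\operatorname{ad}L=-\frac2{3f}\Big[A_x+\frac f2(x^2-y^2)\Big].$$

A second commutator gives

$$\operatorname{ad}^2L\cong-\frac4{9f^2}\Big(-6+5+\frac52\Big)f\Lambda=-\frac{2\Lambda}{3f}.$$

The relation $[H_0,G^3]\cong0$ reads $LG^2+GLG+G^2L\cong0$. Hence $\operatorname{ad}^2L=2GLG-G^2L-LG^2\cong3GLG$. The left side of Eq. (16) is therefore $\cong16\Lambda/(9f)$.

Finally, we commute $H_0$ with the symmetrized product of $\mathbf r\cdot\mathbf p$ and $L$. Using $\mathrm i[H_0,\mathbf r\cdot\mathbf p]=2H_0+1/r-3fx$, we find

$$0\cong\frac Lr-3f\,xL+f\,y\,\mathbf r\cdot\mathbf p\cong\frac Lr+10f\Lambda .$$

Eliminating $\Lambda$ gives Eq. (16). ∎

We define the coupling constant, which is real and continuous in $f$, by

$$w=-\frac1{45f^2}\Big\langle\psi_o,\frac Lr\,\psi_e\Big\rangle .\tag{17}$$

### B. Lower bound on the coupling

**Lemma 4.** One has $e^{-Cn\log n}\le|w|\le n^C$.

*Proof.* The upper bound follows from $\|r^{-1}L\psi_e\|\le\|\nabla\psi_e\|$.

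For the lower bound, write $\psi_e=C_e\,u(\xi)v(\eta)$ and $\psi_o=\mathrm iC_o\,y\,U(\xi)V(\eta)$, with $u,v,U,V$ equal to 1 at the origin. By Sec. IV C, both $C_e$ and $C_o$ are $e^{O(n)}$. Equalities in this proof hold up to errors $\lesssim e^{-n^2}$, which arise from $E_1-E_2$ and from $\eta>\eta_c$.

With $q=E\xi/2-f\xi^2/4$, the separated equations are

$$\xi u''+u'+(q+Z_e)u=0,\qquad\mathcal LU:=\xi U''+2U'+(q+Z_o)U=0 .$$

The separation constants are $Z=\kappa\zeta_+$. Their difference $\delta=Z_o-Z_e$ satisfies $|\delta|=1+O(1/n)$. Define

$$\alpha_l=\int_0^\infty\xi^{l+1}Uu\,d\xi,\qquad\beta_l=\int_0^\infty\xi^{l+1}Uu'\,d\xi .$$

The operator $\mathcal L$ is symmetric with weight $\xi$, and it satisfies $\mathcal Lu=u'+\delta u$ and $\mathcal Lu'=\delta u'-q'u$. Testing $\mathcal LU=0$ against $\xi^lu$ and $\xi^lu'$ gives

$$\begin{aligned}(2l+1)\beta_l&=-\delta\alpha_l-l(l+1)\alpha_{l-1},\\ \tfrac f2(l+1)\alpha_{l+1}&=(l+\tfrac12)E\alpha_l+2lZ_e\alpha_{l-1}-\delta\beta_l-l(l-1)\beta_{l-1}.\end{aligned}\tag{18}$$

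The corresponding moments $\tilde\alpha_l,\tilde\beta_l$ of $V$ and $v$ obey the same equations with $(f,\delta,Z_e)$ replaced by $(-f,-\delta,1-Z_e)$.

Now $L\psi_e=\mathrm iy(\partial_\xi-\partial_\eta)\psi_e$. The case $l=0$ of Eq. (18) gives $\beta_0=-\delta\alpha_0$ and $\tilde\beta_0=\delta\tilde\alpha_0$. The matrix element therefore factorizes,

$$w=-\frac{\pi C_eC_o}{90f^2}\,(\beta_0\tilde\alpha_0-\alpha_0\tilde\beta_0)=\frac{\pi C_eC_o\,\delta}{45f^2}\,\alpha_0\tilde\alpha_0 .\tag{19}$$

The recursion (18) determines all moments from $\alpha_0$ alone. For $l\le n$, each step costs at most a factor $n^C$. Thus

$$\alpha_l\lesssim|\alpha_0|+e^{-n^2}\qquad(l\le n).\tag{20}$$

One of the functions $U,u$ has no nodes. The other has at most $n$ nodes $\xi_i$, all lying in $[c,Cn^2]$. Let $p(\xi)=\prod_i(\xi_i-\xi)$. Its coefficients are $\lesssim1$, and $pUu\ge0$ everywhere.

On a fixed small interval $[0,c']$ the differential equations give $U,u\ge1/2$, and there $p\ge e^{-Cn}$. It follows that

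$$e^{-Cn}\le\int_0^\infty\xi\,p\,Uu\,d\xi\lesssim|\alpha_0|+e^{-n^2},$$

where the second inequality uses Eq. (20). Hence $|\alpha_0|\ge e^{-Cn\log n}$. One of $V,v$ is also nodeless, so the same argument applies to $\tilde\alpha_0$. Equation (19) completes the proof. ∎

## VI. Description of the resonances by a two-dimensional matrix

### A. Isolation of the two resonances

**Lemma 5.** On the circle $|\omega-E_*|=n^{-7}$ one has $\|(P-\omega)^{-1}\|\le Cn^7$. The associated Riesz projection $\mathcal P$ has rank at most two.

*Proof.* Let $|\omega-E_*|\le n^{-7}$, let $\phi$ belong to the core, and put $\epsilon=\|(P-\omega)\phi\|$. We estimate $\phi$ in three regions.

*Barrier.* Choose $\chi_b$ equal to 1 on $0.5n^3\le r\le1.4n^3$ and supported in $0.4n^3\le r\le1.45n^3$. On this support the real part of the potential exceeds $\operatorname{Re}\omega$ by at least $cn^{-2}$. Taking the real part of $\langle\chi_b^2\phi,(P-\omega)\phi\rangle$ gives

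$$\|\nabla(\chi_b\phi)\|^2+n^{-2}\|\chi_b\phi\|^2\le Cn^2\epsilon^2+Cn^{-6}\|\phi\|^2.\tag{21}$$

*Exterior.* In $-\operatorname{Im}\langle\phi,(P-\omega)\phi\rangle$, the potentials contribute at least $(f/2)\|\vartheta^{1/2}\phi\|^2$. The kinetic terms are bounded by $Cn^{-3}$ times the left side of Eq. (21). Therefore

$$\|\vartheta^{1/2}\phi\|^2\le Cn^5\epsilon\|\phi\|+Cn^4\epsilon^2+Cn^{-2}\|\phi\|^2.\tag{22}$$

*Interior.* On the support of $\chi$, the operator $P$ equals $H_{\rm ref}$ plus the magnetic terms. By the Coulomb form bound, these terms contribute at most $C\gamma n^6(\epsilon+\|\phi\|)$. Equation (21) gives

$$\|[H_0,\chi]\phi\|\le Cn^{-2}\epsilon+Cn^{-6}\|\phi\|.$$

Let $\Pi$ be the orthogonal projection onto $\psi_1,\psi_2$. The gap in Lemma 1 then yields

$$\|(1-\Pi)\chi\phi\|\le Cn^4\epsilon+Cn^{-2}\|\phi\|.$$

Adding the three estimates and absorbing the small multiples of $\|\phi\|$, we obtain

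$$\|\phi\|\le Cn^5\|(P-\omega)\phi\|+C\|\Pi\chi\phi\|.\tag{23}$$

The functions $\psi_j$ are exponentially small on the support of $\nabla\chi$. Hence

$$|E_j-\omega|\,|\langle\psi_j,\chi\phi\rangle|\le C\epsilon+e^{-cn^2}\|\phi\|.$$

On the circle, this and Eq. (23) give $\|\phi\|\le Cn^7\epsilon$. The adjoint obeys the same estimate, which proves the resolvent bound.

The contour integral now gives $\|(P-E_*)\mathcal P\|\le Cn^{-7}$. For $\phi$ in the range of $\mathcal P$, Eq. (23) with $\omega=E_*$ reduces to

$$\|\phi\|\le C\|\Pi\chi\phi\|.\tag{24}$$

The rank is therefore at most two. ∎

### B. Matrix elements

We use the trial states

$$\Psi_j=\Phi_j-\frac{\mathrm i\gamma}2\chi G\psi_j .$$

By Eq. (15), their residuals $\varrho_j=(P-E_j)\Psi_j$ are

$$\begin{aligned}\varrho_j={}&(P_0-E_j)\Phi_j+\gamma\Big(P_1\Theta_j-\frac{\mathrm i}2[H_0,\chi]G\psi_j\Big)+\gamma^2P_2\Theta_j\\&+\frac{\gamma^2}4\chi(D-\mathrm iLG)\psi_j-\frac{\mathrm i\gamma^3}8\chi DG\psi_j .\end{aligned}\tag{25}$$

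Lemma 2 gives

$$\|\varrho_j\|\lesssim\tau^2+\gamma\tau+\gamma^2\lesssim e^{-1.2n^2},\qquad(\Psi_i,\Psi_j)-\delta_{ij}\lesssim e^{-1.2n^2}.$$

In the overlap, the terms linear in $\gamma$ cancel up to tails because $G$ is symmetric.

We pair Eq. (25) with $\Psi_i$. Every term that contains both $\gamma$ and either $\Theta$, $\nabla\chi$, or the first residual is $\lesssim\gamma\tau^2$. The remaining terms give

$$(\Psi_i,\varrho_j)=\delta_{ij}\Sigma_j+\frac{\gamma^2}4\langle\psi_i,(D-\mathrm iLG)\psi_j\rangle+\frac{\gamma^3}8\langle\psi_i,(GLG+\mathrm i[G,D])\psi_j\rangle,$$

with integrals over $r\le n^3$ and an error $\lesssim\tau^4+\gamma\tau^2+\gamma^4\lesssim e^{-2.2n^2}$.

The operator $D-\mathrm iLG$ is real and even in $y$. Its matrix is therefore real and diagonal, and we call the entries $4W_j\lesssim1$. The third-order operator is odd in $y$, so its diagonal entries vanish. By Lemma 3, its off-diagonal entries equal $8w$ up to an error $\lesssim e^{-n^2}$.

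It remains to pass from the trial states to the exact invariant subspace. The identity

$$(\mathcal P-1)\Psi_j=\frac1{2\pi\mathrm i}\oint(\omega-P)^{-1}\frac{\varrho_j}{\omega-E_j}\,d\omega$$

and Lemma 5 give $\|(1-\mathcal P)\Psi_j\|\lesssim e^{-1.2n^2}$. The vectors $\mathcal P\Psi_j$ are thus independent, and $\mathcal P$ has rank exactly two.

Let $M$ be the matrix of $P$ in this basis. Since $\mathcal P$ is symmetric for the form (4),

$$\sum_k(\mathcal P\Psi_i,\mathcal P\Psi_k)\,(M_{kj}-E_j\delta_{kj})=(\mathcal P\Psi_i,\varrho_j).$$

Replacing the Gram matrix by the identity, and $\mathcal P\Psi_i$ by $\Psi_i$ on the right, costs an error $\lesssim e^{-2.4n^2}$. We arrive at

$$M=M^{(0)}+O(e^{-2.1n^2}),\qquad\varepsilon_j=E_j+\operatorname{Re}\Sigma_j+\gamma^2W_j,\qquad g=\gamma^3w,\tag{26}$$

uniformly on $\mathcal R$, with $M^{(0)}$ from Eq. (1).

At $\gamma=0$ the matrix $M$ is diagonal by $y$-parity. The $\Gamma_j$ of Lemma 2 are therefore the true Stark widths up to a relative error $o(1)$.

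### C. Identification of the exceptional points

On the common core, $P$ depends continuously on $(\gamma,f)$. With the uniform bound of Lemma 5, this makes $\mathcal P$ and $P\mathcal P$ strongly continuous. Their rank is finite and that of $\mathcal P$ is constant, so the discriminant $\mathcal D$ of $M$ is continuous on $\mathcal R$.

By Eq. (10), $\Delta=[\frac12+o(1)]\Gamma_2\ge e^{-2n^2}$, which is much larger than the error in Eq. (26). The factor $F_+$ of Eq. (2) stays in the upper half-plane, and $|F_+|\ge c(|d|+\Delta+|g|)$. Hence $F=\mathcal D/F_+$ is continuous and

$$F=d+\mathrm i\,(\Delta-2|w|\gamma^3)+O(e^{-2.1n^2}).\tag{27}$$

We examine the four sides of $\mathcal R$.

- On $f=f_*\pm e^{-n^2}$, Lemma 1 gives $\pm(E_1-E_2)\ge2n^2e^{-n^2}$. The other contributions to $d$ are $\lesssim e^{-1.2n^2}$. Thus $\pm\operatorname{Re}F>0$.
- On $\gamma=0$ we have $\operatorname{Im}F>0$.
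- On $\gamma=e^{-0.6n^2}$, Lemma 4 gives $|w|\gamma^3\ge e^{-1.8n^2-Cn\log n}\gg\Delta$. Thus $\operatorname{Im}F<0$.

So $F$ has winding number $\pm1$ along the boundary, while $F_+$ has winding number zero. The two resonances are permuted, and $\mathcal D$ vanishes somewhere inside $\mathcal R$.

At any zero of $\mathcal D$, Eq. (27) gives $2|w|\gamma^3=\Delta[1+o(1)]$. Then $M_{12}\ne0$ by Eq. (26), so $M$ is a Jordan block. The coefficient of the double pole of the resolvent is a nonzero multiple of $\phi\,(\phi,\cdot)$, where $\phi$ is the eigenvector. By Eq. (24), $\phi$ does not vanish in the undistorted region, so the pole is also present in the continued cut-off resolvent of $H$.

The energy is $\frac12\operatorname{tr}M$, which gives the second formula in Eq. (6). The estimate of $\log\gamma$ follows from Eq. (10) and Lemma 4. This proves the theorem. ∎

## VII. Connection with avoided level crossings

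Reference [4] observed numerically that avoided crossings are tied to exceptional points. For the present family this follows from Eq. (26). At any point of $\mathcal R$ with $d=0$, the two resonances $E_\pm$ satisfy

$$(E_+-E_-)^2=4w^2\gamma^6-\Delta^2+o(w^2\gamma^6+\Delta^2).$$

Well below the value of $\gamma$ in Eq. (6), the splitting lies in the widths. Well above it, the positions repel each other with a gap $2|w|\gamma^3[1+o(1)]$.

A paramagnetic coupling between states with $\Delta m=1$ would normally give a gap linear in $\gamma$. Here the linear term is removed by the identity (15), and the quadratic term by parity. The cubic law is the reason why the exceptional points occur at $\gamma=\Gamma_2^{1/3+o(1)}$.

## VIII. Conclusion and outlook

The hydrogen atom in exactly perpendicular static fields has infinitely many exceptional points. Two have been obtained for each pair of neighboring high Stark manifolds, with asymptotic formulas for the fields and the resonance energy. The two-level matrix, which earlier work fitted to numerical data, has been derived from the Hamiltonian with an error smaller than the widths.

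The theorem has limits. It gives no numerical threshold for $n$, and it does not show that the exceptional point in each rectangle is unique. The magnetic fields involved are far too weak for an experiment, and the particular strong-field points of Ref. [4] are not covered.

The identities behind Eqs. (16) and (19) use only that the two states are degenerate and have $m=0$ and $|m|=1$. They should therefore be useful at other Stark crossings of this type, where the widths are larger and the exceptional points move to stronger magnetic fields.
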